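\documentclass{amsproc}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HL}{\mathcal{H}L}

\begin{document}

\title[The Taylor isomorphism in infinite dimensions]{The Taylor isomorphism on complex path groups, loop groups, and Hilbert--Schmidt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Taylor isomorphism of Driver and Gross to the path group and the loop groups of an arbitrary simply connected complex Lie group, and to the classical Hilbert--Schmidt groups. Every element of the noncommutative Fock space is shown to be the Taylor series of a square integrable holomorphic function on the group that carries the heat kernel measures. Earlier theorems of this kind concern nilpotent groups. As in finite dimensions, we take holomorphy to be a condition on compact sets. We also construct the regular versions of $L^p$ holomorphic functions proposed by Cecil and Hall, with sharp norm inequalities and pointwise bounds that need no curvature hypothesis.
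\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{s.1}

Holomorphic functions on a complex Lie group are closely tied to its heat kernel. If such a function is square integrable for a heat kernel measure, its norm can be computed from its derivatives at the identity. If the group is simply connected, every family of derivatives allowed by this formula and by the commutation relations actually occurs. This is the \textit{Taylor isomorphism} of Driver \& Gross \cite{DG}, which grew out of \cite{Gross,Driver}.

The formula for the norm does not involve the dimension, and there has been a sustained effort to carry the theorem over to infinite-dimensional groups. Isometries were obtained by Gordina \cite{Go1,Go2} for Hilbert--Schmidt groups and by Cecil \cite{Cecil} for path groups. Surjectivity is harder, because a Taylor series defines a function only on the Cameron--Martin subgroup, which has measure zero. It is known for complex Wiener space \cite{Shi,Su1}, for paths in graded nilpotent groups \cite{Cecil}, and for Heisenberg-like groups \cite{DGo,GM}. All of these groups are nilpotent and have dilations. Cecil \& Hall \cite[Appendix A]{CH} proposed a related problem: to construct regular versions of $L^p$ holomorphic functions, in the sense of Sugita \cite{Su2}, whose norms can be compared at different times even when the heat kernel measures are mutually singular.

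We treat both problems for the following groups $\G$. Here $G$ is any connected, simply connected, finite-dimensional complex Lie group, with any Hermitian inner product on its Lie algebra $\mathfrak g$.
\begin{enumerate}[(I)]
\item The group $W(G)$ of continuous paths $[0,1]\to G$ starting at the identity.
\item The group of based loops, or of free loops, in $G$.
\item The universal cover of the identity component of $GL_{HS}$, $O_{HS}$, or $Sp_{HS}$. These are the groups of invertible, complex orthogonal, and complex symplectic operators on $\ell^2$ that differ from $1$ by a Hilbert--Schmidt operator.
\end{enumerate}
Let $W$ be the Lie algebra of $\G$. The Cameron--Martin algebra $H\subset W$ is defined by finiteness of the norm
\[
|h|^2=|h(0)|^2+\int_0^1|h'(s)|^2ds\quad\text{in (I), (II)},\qquad
|h|^2=\sum_{j,k}\frac{|h_{jk}|^2}{q_{jk}}\quad\text{in (III)}.
\]
The weights $q_{jk}>0$ are summable, non-increasing in each index, and satisfy $q_{jl}q_{lk}\le Cq_{jk}$. An example is $q_{jk}=q_jq_k$ with $q_j$ decreasing and summable. Let $\HH$ be the simply connected group with Lie algebra $H$, let $d$ be its left-invariant Riemannian distance, and let $\iota:\HH\to\G$ be the natural homomorphism. The identity of either group is written $o$.

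Fix an orthonormal basis $\{e_j\}$ of $H$ and independent complex Brownian motions $\beta^j$ with $\E|\beta^j_t|^2=t$, and put $B_t=\sum_j\beta_t^je_j$. Brownian motion on $\G$ solves $dg_t=g_t\circ dB_t$ with $g_0=o$. The law $\mu_t$ of $g_t$ is the \textit{heat kernel measure}, and the \textit{heat operator} is $(e^{tL}F)(x)=\int F(xy)\mu_t(dy)$.

Let $\tilde h$ denote the left-invariant vector field determined by $h\in H$. For a holomorphic function $\phi$, set
\[
D^k\phi(x)(h_1,\dots,h_k)=(\tilde h_1\cdots\tilde h_k\phi)(x),\qquad \hat\phi_k=D^k\phi(o).
\]
The sequence $\alpha=\hat\phi$ satisfies
\begin{equation}\label{e.J}
\alpha_{k+1}(\dots,h,h',\dots)-\alpha_{k+1}(\dots,h',h,\dots)=\alpha_k(\dots,[h,h'],\dots).
\end{equation}
The \textit{noncommutative Fock space} $J^0_T$ consists of the sequences of $k$-linear forms $\alpha_k$ on $H$ that satisfy (\ref{e.J}) and
\[
\|\alpha\|_T^2:=\sum_{k=0}^\infty\frac{T^k}{k!}|\alpha_k|^2<\infty,
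\]
where $|\alpha_k|$ is the Hilbert--Schmidt norm.

In infinite dimensions the square integrable entire functions do not form a complete space, so one must say which of their limits count as holomorphic. In finite dimensions holomorphy is tested on compact sets, and integrability is a separate condition. We keep this separation. For a compact set $K\subset\G$, always assumed to contain $o$, let $\tau_K$ be the exit time of $g$ from $K$, and let
\[
\mu_t^K(E)=\PP(g_t\in E,\ \tau_K\ge t)
\]
be the Dirichlet heat kernel measure. Let $\OO(K)$ denote the functions holomorphic on some neighborhood of $K$.

\begin{definition}\label{d.hol}
For $1\le p<\infty$, the space $\HL^p(\G,\mu_T)$ consists of those $F\in L^p(\G,\mu_T)$ that lie in the closure of $\OO(K)$ in $L^1(\mu_T^K)$ for every compact $K$.
\end{definition}

This is a closed subspace of $L^p(\G,\mu_T)$. On a finite-dimensional group it is the usual space, since the Dirichlet heat kernel of a ball is positive and continuous inside the ball. When $K$ is large enough, the Taylor coefficients of the approximating functions converge (Proposition \ref{p.cauchy}). Their limit $\hat F$ defines the \textit{Taylor map} $F\mapsto\hat F$. Our main result is the following.

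\begin{theorem}\label{t.main}
Let $\G$ be one of the groups (I)--(III).
\begin{enumerate}
\item For every $T>0$, the Taylor map is an isometry of $\HL^2(\G,\mu_T)$ into $J_T^0$.
\item If $\G=W(G)$, the Taylor map is onto for every $T>0$.
\item In the remaining cases, it is onto for all but countably many $T$.
\end{enumerate}
\end{theorem}

There are no exceptional times if we regard $T$ as a boundary and use a Hardy space. Let $\mathcal H^2_T(\G)$ consist of the Borel functions $F$ on $\G$ with two properties:
\begin{itemize}
\item for each compact $K$, a single sequence in $\OO(K)$ converges to $F$ in $L^1(\mu^K_t)$ for all $0<t<T$;
\item the norm $\sup_{0<t<T}\|F\|_{L^2(\mu_t)}$ is finite.
\end{itemize}
Functions of norm zero are identified with $0$.

\begin{theorem}\label{t.hardy}
For each of the groups (I)--(III) and every $T>0$, the Taylor map is a unitary map of $\mathcal H_T^2(\G)$ onto $J_T^0$.
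\end{theorem}

\begin{remark}\label{r.compare}
The papers \cite{Go1,Go2,Cecil,DGo} use the closure of holomorphic polynomials or cylinder functions in the norm of $L^2(\mu_T)$. That closure lies in $\HL^2(\G,\mu_T)$, and the two spaces agree whenever the smaller one is mapped onto $J_T^0$. In particular, they agree for paths in a graded nilpotent group. For path and loop groups, Theorems \ref{t.main} and \ref{t.hardy} remain true with $\OO(K)$ replaced by polynomial cylinder functions (Proposition \ref{p.poly}), so the only difference is the mode of convergence. We do not prove that cylinder functions are dense in the norm of $\HL^2(W(G),\mu_T)$ for every $G$. By Theorem \ref{t.main}, this density is equivalent to surjectivity in the formulation of \cite{Cecil}. The corresponding density of polynomials is not part of the finite-dimensional theorem of \cite{DG} either.
\end{remark}

Our next result provides regular versions.

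\begin{theorem}\label{t.reg}
Let $\G$ be one of the groups (I)--(III), and let $F\in\HL^p(\G,\mu_T)$ with $1\le p<\infty$. There are increasing compact sets $K_n$, functions $\phi_n\in\OO(K_n)$, and a Borel representative $\tilde F$ of $F$ with the following properties.
\begin{enumerate}
\item For every $0\le t\le T$, we have $\phi_n\to\tilde F$ $\mu_t$-almost everywhere.
\item If $s+t\le T$, then $e^{sL}\tilde F=\tilde F$ $\mu_t$-almost everywhere.
\item If $0<t\le T$ and $1\le q\le pT/t$, then
\[
\|\tilde F\|_{L^q(\G,\mu_t)}\le\|F\|_{L^p(\G,\mu_T)}.
\]
\end{enumerate}
\end{theorem}

Property (2) determines $\tilde F$ almost everywhere for each $\mu_t$. By Jensen's inequality, it also shows that $\|\tilde F\|_{L^p(\mu_t)}$ increases with $t$, which is the monotonicity predicted in \cite{CH}. An element of $\HL^p$ can even be restricted to the Cameron--Martin group.

\begin{corollary}\label{c.skel}
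In the setting of Theorem \ref{t.reg}, there is a unique holomorphic function $f$ on $\HH$ with $\hat f=\hat F$, and
\begin{equation}\label{e.point}
|f(x)|\le\|F\|_{L^p(\G,\mu_T)}\exp\left(\frac{d(o,x)^2}{pT}\right).
\end{equation}
Given $x\in\HH$, if the compact set $K$ is large enough and $\phi_n\in\OO(K)$ converge to $F$ in $L^1(\mu_T^K)$, then $\phi_n(\iota x)\to f(x)$.
\end{corollary}

The exponent $pT/t$ and the constant in (\ref{e.point}) are sharp already for $G=\C$, as exponentials of linear functionals show. For harmonic functions on finite-dimensional manifolds, estimates of these two types are proved in \cite{CH} under curvature assumptions. Ours are transferred from the Gaussian case, where the norm inequality is due to Janson \cite{Ja1,Ja2}.

The proof of surjectivity replaces dilations by \textit{approximate retractions}. These are holomorphic maps $\sigma_n$ from open subsets of $\G$ into $\HH$ whose left-trivialized differentials are close, in the operator norm of $H$, to orthogonal projections. They are not homomorphisms and are not defined on all of $\G$. An element of $J_T^0$ gives a function $f$ on $\HH$, and a dimension-independent estimate shows that $f\circ\sigma_n$ converges along Brownian paths. Section \ref{s.2} proves this estimate. Section \ref{s.3.1} derives the theorems from two general conditions, which are checked in Sections \ref{s.3.2} and \ref{s.3.3}. The appendix explains why Definition \ref{d.hol} has no useful analog for harmonic functions.

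\section{A general approximation result}\label{s.2}

In this section $\HH$ is any connected, simply connected complex Lie group whose Lie algebra $H$ is a separable Hilbert space, and $B=\sum\beta^je_j$ may be cylindrical. The filtration $\{\mathcal F_t\}$ satisfies the usual conditions.

We first sum a Taylor series on $\HH$. The construction is that of Driver \cite{Driver} (see also \cite{DG,Cecil}). We include it because we need bounds on all derivatives.

\begin{proposition}\label{p.sum}
For each $\alpha\in J_T^0$ there is a unique holomorphic function $f_\alpha$ on $\HH$ with $\hat f_\alpha=\alpha$. For $t<T$, the map $x\mapsto(D^kf_\alpha(x))_{k\ge0}$ is continuous from $\HH$ into $J_t^0$.
\end{proposition}

\begin{proof}
Put $(A_h\alpha)_k=\alpha_{k+1}(h,\cdot)$. These operators preserve (\ref{e.J}), and on sequences satisfying (\ref{e.J}) we have $A_{h'}A_h-A_hA_{h'}=A_{[h,h']}$. The identity $\|\alpha\|_{s+t}^2=\sum_{m,k}\frac{s^mt^k}{m!k!}|\alpha_{m+k}|^2$ gives
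\begin{equation}\label{e.A}
\|A_{h_m}\cdots A_{h_1}\alpha\|_t\le\sqrt{m!/s^m}\,|h_1|\cdots|h_m|\,\|\alpha\|_{s+t}.
\end{equation}
Let $x(u)$, $0\le u\le1$, be a smooth path starting at $o$, with logarithmic derivative $\xi=x^{-1}\partial_ux$. By (\ref{e.A}), the series
\[
a(u)=\sum_{m\ge0}\int_{0<u_1<\dots<u_m<u}A_{\xi(u_m)}\cdots A_{\xi(u_1)}\alpha\,du_1\cdots du_m
\]
converges in $\bigcap_{t<T}J_t^0$ and solves $\partial_ua=A_\xi a$, $a(0)=\alpha$. Iterating the equation and using (\ref{e.A}) again shows that solutions in this space are unique.

Now let $x(u,v)$ be a smooth homotopy with fixed endpoints, and let $\eta=x^{-1}\partial_vx$, so that $\partial_v\xi-\partial_u\eta=[\xi,\eta]$. The series may be differentiated in $v$, and $w=\partial_va-A_\eta a$ satisfies
\[
\partial_uw=A_\xi w+(A_{[\xi,\eta]}+A_\xi A_\eta-A_\eta A_\xi)a=A_\xi w,\qquad w|_{u=0}=0.
\]
Hence $w=0$, and $\partial_va=0$ at $u=1$. Since $\HH$ is simply connected, $a(1)$ depends only on the endpoint $x$ of the path. Call it $\alpha(x)$.

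We have $\alpha(xe^h)=\sum_mA_h^m\alpha(x)/m!$, so $x\mapsto\alpha(x)$ is holomorphic into each $J_t^0$ with $t<T$. The function $f_\alpha(x)=\alpha(x)_0$ satisfies $D^kf_\alpha(x)=\alpha(x)_k$. Uniqueness follows from the identity theorem.
\end{proof}

Let $b$ be a Hilbert--Schmidt $k$-linear form on $H$. Let $\Gamma^1,\dots,\Gamma^k$ be predictable processes of complex linear operators on $H$ with $\|\Gamma^j_s\|\le c_j$. Set $Y^0=b$ and $Y^j_t=\int_0^tY^{j-1}_s(\Gamma^j_sdB_s,\cdot)$, so that $Y^j$ is a $(k-j)$-linear form, and write $I_t(b;\Gamma^1,\dots,\Gamma^k)=Y^k_t$. Since $\sum_l|Y(\Gamma e_l,\cdot)|^2\le\|\Gamma\|^2|Y|^2$, the It\^o isometry gives
\begin{equation}\label{e.iter}
\E|I_t(b;\Gamma^1,\dots,\Gamma^k)|^2\le\frac{t^k}{k!}\,c_1^2\cdots c_k^2\,|b|^2.
\end{equation}
When every $\Gamma^j$ is the identity we write $I_t(b)$. In that case (\ref{e.iter}) is an equality, and integrals of different orders are orthogonal. Thus for $\alpha\in J_T^0$,
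\[
M_t^\alpha=\sum_{k\ge0}I_t(\alpha_k),\qquad0\le t\le T,
\]
is a continuous martingale with $\E|M^\alpha_t|^2=\|\alpha\|_t^2$.

We say that a continuous adapted process $x$ in $\HH$ is \textit{driven by} $\Gamma$ if it stays in a fixed compact set and, for every holomorphic $\phi$ on $\HH$,
\[
\phi(x_t)=\phi(o)+\int_0^tD\phi(x_s)(\Gamma_sdB_s).
\]
If $P$ is an operator on $H$, let $\alpha\circ P$ be the sequence $\alpha_k(P\cdot,\dots,P\cdot)$. It need not satisfy (\ref{e.J}), but its norms are defined as before.

\begin{theorem}\label{t.approx}
Let $\tau$ be a stopping time and $P$ an orthogonal projection of $H$. Suppose that $x$ is driven by $\Gamma$, and that $\|\Gamma_s-1_{\{s\le\tau\}}P\|\le\epsilon$ for all $s$. If $\alpha\in J_T^0$ and $\rho:=(1+\epsilon)\sqrt{t/T}<1$, then
\begin{equation}\label{e.approx}
\big\|f_\alpha(x_t)-M^\alpha_{t\wedge\tau}\big\|_{L^2(\PP)}\le\|\alpha-\alpha\circ P\|_t+\frac{\epsilon}{(1-\rho)^2}\|\alpha\|_T.
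\end{equation}
\end{theorem}

\begin{remark}
The bound involves neither the compact set in which $x$ moves, nor the rank of $P$, nor the Lie bracket. This matters because in our applications the processes leave every ball of $\HH$ as the approximation is refined.
\end{remark}

\begin{proof}
Applying the definition to the components of $D^kf_\alpha$ gives
\[
D^kf_\alpha(x_t)=\alpha_k+\int_0^tD^{k+1}f_\alpha(x_s)(\Gamma_sdB_s,\cdot).
\]
After $N$ substitutions we have $f_\alpha(x_t)=\sum_{k<N}I_t(\alpha_k;\Gamma,\dots,\Gamma)+R_N$. Let $S$ be a compact set containing the process, and choose $T'$ with $(1+\epsilon)^2t<T'<T$. The proof of (\ref{e.iter}) gives
\[
\E|R_N|^2\le\frac{((1+\epsilon)^2t)^N}{N!}\sup_S|D^Nf_\alpha|^2\le\left(\frac{(1+\epsilon)^2t}{T'}\right)^N\sup_{y\in S}\|\alpha(y)\|_{T'}^2.
\]
The last supremum is finite by Proposition \ref{p.sum}, so $R_N\to0$.

Write $\Gamma_s=1_{\{s\le\tau\}}P+E_s$ and expand the $k$th integral multilinearly. The term containing no $E$ is $I_{t\wedge\tau}((\alpha\circ P)_k)$. The sum of these terms over $k$ differs from $M^\alpha_{t\wedge\tau}$ by at most $\|\alpha-\alpha\circ P\|_t$ in $L^2$, by optional stopping. With $r=\sqrt{t/T}$, the remaining terms have total norm at most
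\[
\sum_k\big((1+\epsilon)^k-1\big)r^k\|\alpha\|_T=\frac{\epsilon r}{(1-r)(1-\rho)}\|\alpha\|_T,
\]
by (\ref{e.iter}). This proves (\ref{e.approx}).
\end{proof}

\section{Holomorphic Functions and the Taylor Map}

\subsection{Brownian Motions and Approximate Retractions}\label{s.3.1}

Let $\HH$ be as in Section \ref{s.2}. Let $\G$ be a separable complex Banach Lie group with Lie algebra $W$, and let $\iota:\HH\to\G$ be a holomorphic homomorphism whose differential is an inclusion $H\subset W$. We assume that the series for $B_t$ converges in $L^2(\PP;W)$. A bounded $k$-linear form $b$ on $W$ is then Hilbert--Schmidt on $H$, with
\begin{equation}\label{e.HS}
|b|^2\le\|b\|^2\big(\E\|B_1\|_W^2\big)^k,
\end{equation}
as one sees by evaluating $b$ on independent copies of $B_1$. In particular, if $\phi\in\OO(K)$, then $|D^k\phi|$ is bounded on $K$.

\begin{theorem}\label{t.general}
Suppose that the following two conditions hold.
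\begin{enumerate}[(A)]
\item There is an adapted random map $(z,t)\mapsto g_t^z$ from $\C\times[0,\infty)$ to $\G$, continuous in $(z,t)$ and holomorphic in $z$, with $g_0^z=o$. Writing $g=g^1$, for each $z$ we have
\begin{equation}\label{e.scale}
(g^z_t,zB_t)_{t\ge0}\overset{\mathrm{law}}{=}(g_{|z|^2t},B_{|z|^2t})_{t\ge0}.
\end{equation}
The increment $g_t^{-1}g_{t+s}$ is independent of $\mathcal F_t$ and has the law of $g_s$. For each compact $K$ and $\phi\in\OO(K)$,
\begin{equation}\label{e.ito}
\phi(g_{t\wedge\tau_K})=\phi(o)+\int_0^{t\wedge\tau_K}D\phi(g_s)(dB_s).
\end{equation}
\item There are open sets $U_n\subset\G$, holomorphic maps $\sigma_n:U_n\to\HH$ with $\sigma_n(o)=o$, and orthogonal projections $P_n$ of $H$ tending strongly to the identity, such that every compact $K\subset\G$ lies in $U_n$ for large $n$ and
\[
\lim_{n\to\infty}\sup_{x\in K}\|\Lambda_n(x)-P_n\|_{H\to H}=0.
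\]
Here $\Lambda_n(x)h=\frac{d}{d\epsilon}\big|_{\epsilon=0}\sigma_n(x)^{-1}\sigma_n(xe^{\epsilon h})$.
\end{enumerate}
Then the conclusions of Theorem \ref{t.main}(1) and (3), Theorem \ref{t.hardy}, Theorem \ref{t.reg}, and Corollary \ref{c.skel} hold for $\G$.
\end{theorem}

Condition (A) lists standard properties of the solution of $dg^z=g^z\circ z\,dB$. Condition (B) is used only for surjectivity. The proof is given at the end of this subsection, after two propositions that rely on (A) alone. They use the rotations $B\mapsto e^{i\theta}B$, as in the flat theory \cite{Shi,Su1}, and lead to a chaos expansion of the kind found in \cite{DGo}.

We need two inequalities for a holomorphic polynomial $Q$ on $\C^N$ and a standard complex Gaussian vector $\zeta$:
\begin{align}
\|Q(r\zeta)\|_q&\le\|Q(\zeta)\|_p\qquad(0<p\le q<\infty,\ 0\le r^2\le p/q),\label{e.janson}\\
|Q(w)|&\le e^{|w|^2/p}\|Q(\zeta)\|_p.\label{e.fock}
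\end{align}
The first is Janson's theorem \cite{Ja1,Ja2}. The second is the sub-mean-value inequality for $|Q(w+\cdot)e^{-2\langle\cdot,w\rangle/p}|^p$.

Since the covariations $[\beta^j,\beta^l]$ vanish, $I_t(b)$ is an $L^2$ limit of homogeneous holomorphic polynomials of degree $k$ in increments of the $\beta^j$. By (\ref{e.janson}) it is also their limit in every $L^q$. Both inequalities therefore extend to finite sums of the $I_t(b)$. In particular, $\|I_t(b)\|_q\le(q/p)^{k/2}\|I_t(b)\|_p$.

For fixed $t>0$, consider the event
\[
\Omega_K=\{g_s^z\in K\text{ for all }|z|\le1\text{ and }s\le t\}.
\]
The law of the random map $(z,s)\mapsto g_s^z$ is tight, so $\PP(\Omega_K)$ can be made arbitrarily close to $1$. By (\ref{e.scale}), every Borel function $F$ satisfies
\begin{equation}\label{e.circle}
\E\big[1_{\Omega_K}|F(g_t^z)|\big]\le\|F\|_{L^1(\mu_t^K)}\qquad\text{for }|z|=1.
\end{equation}

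\begin{proposition}\label{p.cauchy}
If $\phi\in\OO(K)$, then almost surely on $\Omega_K$,
\begin{equation}\label{e.disc}
\phi(g_t^z)=\sum_{k\ge0}z^kI_t(\hat\phi_k),\qquad|z|\le1.
\end{equation}
For each $R>0$ there are a compact set $K_0$ and a constant $C$ such that for all compact $K\supset K_0$, all $\phi\in\OO(K)$, and all $k$,
\begin{equation}\label{e.cauchy}
|\hat\phi_k|\le C\,k!\,R^{-k}\|\phi\|_{L^1(\mu_t^K)}.
\end{equation}
\end{proposition}

\begin{proof}
On $\Omega_K$, the function $z\mapsto\phi(g_t^z)$ is holomorphic near the closed unit disc. By (\ref{e.scale}), formula (\ref{e.ito}) holds for the pair $(g^z,zB)$. Iterating it as in the proof of Theorem \ref{t.approx} gives
\[
\Big\|1_{\Omega_K}\Big(\phi(g_t^z)-\sum_{k<N}z^kI_t(\hat\phi_k)\Big)\Big\|_2\le|z|^N\sqrt{t^N/N!}\,\sup_K|D^N\phi|.
\]
Letting $z\to0$ identifies the Taylor coefficients one at a time, which proves (\ref{e.disc}).

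Put $Q=I_t(\hat\phi_k)$. Cauchy's formula and (\ref{e.circle}) give $\E[1_{\Omega_K}|Q|]\le\|\phi\|_{L^1(\mu^K_t)}$. Let $\lambda\ge1$, and choose $K_0$ with $\PP(\Omega_{K_0})\ge1-2^{-\lambda-3}$. The case $k=0$ is now immediate.

For $k\ge1$, set $p=\lambda/k$ and $Y=|Q|^p$. Janson's inequality gives $\E Y^2\le2^\lambda(\E Y)^2$. By the Paley--Zygmund inequality, $Y\ge\frac12\E Y$ with probability at least $2^{-\lambda-2}$, and on this event $|Q|\ge2^{-k}\|Q\|_p$. It follows that
\[
\|Q\|_p\le2^{\lambda+3+k}\|\phi\|_{L^1(\mu_t^K)}.
\]
Also $\|Q\|_2\le\max(1,2k/\lambda)^{k/2}\|Q\|_p\le C_\lambda\sqrt{k!}\,(6/\lambda)^{k/2}\|Q\|_p$. Since $\|Q\|_2=\sqrt{t^k/k!}\,|\hat\phi_k|$, we obtain (\ref{e.cauchy}) once $\lambda\ge24R^2/t$.
\end{proof}

Let $F\in\HL^1(\G,\mu_t)$ and $K\supset K_0$, and suppose that $\phi_n\in\OO(K)$ converge to $F$ in $L^1(\mu_t^K)$. By (\ref{e.cauchy}), the forms $(\hat\phi_n)_k$ converge in Hilbert--Schmidt norm to a limit $\hat F_k$. A sequence that approximates $F$ on one compact set also does so on any smaller one, so the limit depends on neither $K$ nor the sequence. The relations (\ref{e.J}) pass to the limit.

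\begin{proposition}\label{p.fourier}
Let $F\in\HL^p(\G,\mu_t)$. Almost surely, the $k$th Fourier coefficient of $\theta\mapsto F(g_t^{e^{i\theta}})$ is $I_t(\hat F_k)$ for $k\ge0$ and is zero for $k<0$. Moreover,
\begin{equation}\label{e.fejer}
F(g_t)=\lim_{N\to\infty}\sum_{k<N}\Big(1-\frac kN\Big)I_t(\hat F_k)\qquad\text{in }L^p(\PP).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{e.scale}), $F(g_t^{e^{i\theta}})$ belongs to $L^p(d\theta\times\PP)$. By (\ref{e.circle}), its Fourier coefficients are the limits in $L^1(\Omega_K)$ of those of $\phi_n(g_t^{e^{i\theta}})$. The first assertion therefore holds on $\Omega_K$ by (\ref{e.disc}), and $\PP(\Omega_K)$ is arbitrarily close to $1$.

The Fej\'er means converge to $F(g_t^{e^{i\theta}})$ in $L^p(d\theta\times\PP)$. By (\ref{e.scale}), the $L^p(\PP)$ norm of the difference does not depend on $\theta$. Taking $\theta=0$ gives (\ref{e.fejer}).
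\end{proof}

\begin{proof}[Proof of Theorem \ref{t.general}]
\textit{Isometry.} For $p=2$, formula (\ref{e.fejer}) and orthogonality give
\begin{equation}\label{e.isom}
F(g_t)=M_t^{\hat F},\qquad\|F\|_{L^2(\mu_t)}=\|\hat F\|_t.
\end{equation}
This proves Theorem \ref{t.main}(1). If $F\in\mathcal H_T^2(\G)$, one approximating sequence serves for all $0<t<T$, so $\hat F$ does not depend on $t$. Letting $t\uparrow T$ in (\ref{e.isom}) shows that the Taylor map is an isometry of $\mathcal H^2_T(\G)$ into $J_T^0$.

\textit{Surjectivity for the Hardy space.} Let $\alpha\in J_T^0$ and $F_n=f_\alpha\circ\sigma_n$. Fix a compact set $K$ and put $\tau=\tau_K$. For large $n$ we have $F_n\in\OO(K)$. By (\ref{e.ito}) and the chain rule, the process $\sigma_n(g_{s\wedge\tau})$ is driven by $1_{\{s\le\tau\}}\Lambda_n(g_s)$. Dominated convergence gives $\|\alpha-\alpha\circ P_n\|_T\to0$. Condition (B), Theorem \ref{t.approx}, and Doob's inequality now yield
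\begin{equation}\label{e.conv}
\lim_{n\to\infty}\E\sup_{s\le t\wedge\tau_K}|F_n(g_s)-M_s^\alpha|^2=0\qquad\text{for every }t<T.
\end{equation}
Choose $t_m\uparrow T$ and compact sets $K_m$ with $\PP(\tau_{K_m}<T)\le2^{-m}$. Then choose $n_m$ so that the expectation in (\ref{e.conv}), for $t_m$ and $K_m$, is at most $2^{-m}$. Define $F(x)=\lim_mF_{n_m}(x)$ where the terms are eventually defined and converge, and $F(x)=0$ elsewhere.

The function $F$ is Borel. By the Borel--Cantelli lemma, almost surely $F(g_s)=M_s^\alpha$ for all $s<T$. Thus $\|F\|_{L^2(\mu_t)}=\|\alpha\|_t$, and (\ref{e.conv}) shows that $F_n\to F$ in $L^2(\mu_t^K)$ for every $K$ and every $t<T$. Hence $F\in\mathcal H_T^2(\G)$, and $\hat F=\alpha$ by (\ref{e.isom}). This proves Theorem \ref{t.hardy}.

\textit{Surjectivity at a fixed time.} If $T'>T$, every element of $\mathcal H_{T'}^2(\G)$ lies in $\HL^2(\G,\mu_T)$. The range of the Taylor map on $\HL^2(\G,\mu_T)$ is closed, so it contains
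\begin{equation}\label{e.ET}
E_T:=\text{the closure of }\bigcup_{T'>T}J_{T'}^0\text{ in }J_T^0.
\end{equation}
For a finite word $w=(j_1,\dots,j_k)$, let $N_w(T)$ be the norm on $J_T^0$ of the functional $\alpha\mapsto\alpha_k(e_{j_1},\dots,e_{j_k})$. Each $N_w$ is non-increasing, so all of them are continuous at $T$ unless $T$ lies in a certain countable set. The norm of the same functional on $E_T$ is at least $N_w(T+)$. At a point of continuity its representing vector must therefore lie in $E_T$. These vectors span a dense subspace, so $E_T=J_T^0$. This proves Theorem \ref{t.main}(3).

\textit{Regular versions.} Let $F\in\HL^p(\G,\mu_T)$, and form the events $\Omega_K$ with $t=T$. Choose increasing compact sets $K_n$ with $\PP(\Omega_{K_n})\to1$, and $\phi_n\in\OO(K_n)$ with $\|\phi_n-F\|_{L^1(\mu_T^{K_n})}\le2^{-n}$. Let $\tilde F=\lim\phi_n$ at the points of $\bigcup K_n$ where the limit exists, and let $\tilde F=0$ elsewhere. Then $\phi_n\to\tilde F=F$ almost everywhere for $\mu_T$.

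By (\ref{e.circle}), almost surely $\phi_n(g_T^z)\to F(g_T^z)$ in $L^1$ of the unit circle. Cauchy's formula and Proposition \ref{p.fourier} then give
\[
\lim_n\phi_n(g_T^z)=\sum_kz^kI_T(\hat F_k),\qquad|z|<1.
\]
The series converges absolutely in $L^p$, since Proposition \ref{p.fourier} implies $\|I_T(\hat F_k)\|_p\le\|F\|_{L^p(\mu_T)}$. Take $z=r=\sqrt{t/T}$ with $t<T$. By (\ref{e.scale}), $\phi_n(g_t)$ converges almost surely, which is property (1), and
\[
\tilde F(g_t)=\sum_kI_t(\hat F_k)\overset{\mathrm{law}}{=}\sum_kr^kI_T(\hat F_k).
\]
Conditioning (\ref{e.fejer}), at time $T$, on $\mathcal F_t$ shows that $\tilde F(g_t)=\E[F(g_T)\mid\mathcal F_t]$. Property (2) follows from the independence of the increments. For (3), apply (\ref{e.janson}) with $q=pT/t$ to the sums in (\ref{e.fejer}), and use Fatou's lemma. Smaller $q$ follow from H\"older's inequality. This proves Theorem \ref{t.reg}.

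\textit{Restriction to $\HH$.} The same use of (\ref{e.janson}), with exponents $1$ and $2$, shows that $\hat F\in J_{T/2}^0$. Proposition \ref{p.sum} provides $f$.

Join $o$ to $x$ by a smooth path on $[0,T]$ with logarithmic derivative $\xi$ and length $\ell$. Let $x^z_s$ be the path from $o$ with logarithmic derivative $z\xi$. Suppose that $\phi$ is holomorphic near the compact set $\{x^z_s:|z|\le1,\ s\le T\}$. Expanding $\phi(x_T^z)$ in powers of $z$ gives
\begin{equation}\label{e.chen}
\phi(x)=\sum_k\int_{0<s_1<\dots<s_k<T}\hat\phi_k(\xi(s_1),\dots,\xi(s_k))\,ds_1\cdots ds_k.
\end{equation}
The $k$th term is at most $|\hat\phi_k|\ell^k/k!$. Apply this to $f$ and to $\phi_n\circ\iota$, and use (\ref{e.cauchy}) with $R>\ell$. Dominated convergence gives $\phi_n(\iota x)\to f(x)$.

Finally, by (\ref{e.fock}), evaluation of holomorphic polynomials in $B$ at the path $\int_0^\cdot\xi$ has norm at most $\exp(p^{-1}\int_0^T|\xi|^2)$ on $L^p(\PP)$. Its continuous extension sends $I_T(\hat F_k)$ to the $k$th term of (\ref{e.chen}) for $f$. By (\ref{e.fejer}), it sends $F(g_T)$ to $f(x)$. The infimum of $\int_0^T|\xi|^2$ is $d(o,x)^2/T$, and (\ref{e.point}) follows.
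\end{proof}

\subsection{Path Groups and Loop Groups}\label{s.3.2}

Let $\G$ be of type (I) or (II). The group of finite energy paths is contractible, and the groups of finite energy loops are connected and simply connected because $\pi_1(G)=\pi_2(G)=0$. Thus $\HH$ is the subgroup of finite energy elements of $\G$.

A simply connected complex Lie group has a faithful holomorphic representation \cite[Chapter 16]{HN}. The image of $[G,G]$ is an algebraic group, so adding a faithful unipotent representation of the vector group $G/[G,G]$ makes the image of $G$ closed. We may therefore take $G$ to be a closed complex subgroup of $GL_N(\C)$.

We begin with condition (B), for which we use piecewise geodesic interpolation. Choose $\delta>0$ so small that $\log$ maps $\{y\in G:\|y-1\|<\delta\}$ holomorphically into $\{X\in\mathfrak g:\|\operatorname{ad}X\|<1\}$. Put $s_j=j/n$ and $y_j=x(s_{j-1})^{-1}x(s_j)$, and let $U_n$ be the set of $x\in\G$ with $\max_j\|y_j-1\|<\delta$. For $x\in U_n$, set $X_j=\log y_j$ and
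\[
\sigma_n(x)(s_{j-1}+\theta/n)=x(s_{j-1})e^{\theta X_j},\qquad0\le\theta\le1.
\]
This is a holomorphic map into $\HH$. A compact set $K\subset\G$ is equicontinuous. Hence $K\subset U_n$ for large $n$, and $\max_j|X_j|\to0$ and $\iota\sigma_n(x)\to x$ uniformly on $K$. Let $P_n$ be piecewise linear interpolation at the points $s_j$. These are orthogonal projections of $H$, and they tend strongly to the identity.

To compute $\Lambda_n(x)h$ on the $j$th interval, write $a=h(s_{j-1})$, $b=h(s_j)$, and $u=\operatorname{ad}X_j$. Replacing $x$ by $xe^{\epsilon h}$ replaces $y_j$ by $e^{-\epsilon a}y_je^{\epsilon b}$. By the formula for the differential of the exponential map, the derivative $\dot X_j$ satisfies
\[
\frac{1-e^{-u}}{u}\dot X_j=b-e^{-u}a.
\]
The same formula then gives
\begin{equation}\label{e.jacobi}
(\Lambda_n(x)h)(s_{j-1}+\theta/n)=e^{-\theta u}a+\frac{1-e^{-\theta u}}{u}\dot X_j=a+\frac{1-e^{-\theta u}}{1-e^{-u}}(b-a).
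\end{equation}
The important feature of (\ref{e.jacobi}) is that the factor depending on $x$ acts only on the increment $b-a$. The $\theta$-derivative of that factor is $ue^{-\theta u}/(1-e^{-u})=1+O(\|u\|)$. Summing over the intervals, we obtain
\[
|(\Lambda_n(x)-P_n)h|^2\le C\sum_j|X_j|^2\,n|h(s_j)-h(s_{j-1})|^2\le C\max_j|X_j|^2\,|h|^2.
\]
This proves (B).

Condition (A) follows from the usual construction of Brownian motion on $\G$ (compare \cite{Cecil}). For each $z$ and $s$, solve the linear matrix equation
\[
dg_t^z(s)=z\,g_t^z(s)\,dB_t(s),\qquad g_0^z(s)=1.
\]
Its It\^o and Stratonovich forms agree because $[\beta^j,\beta^l]=0$, so the solution lies in $G$. For parameters in a bounded set and every $p\ge2$, the Burkholder and Gronwall inequalities give
\[
\E\|g_t^z(s)-g_{t'}^{z'}(s')\|^p\le C\big(|t-t'|+|s-s'|+|z-z'|\big)^{p/2}.
\]
The inverse matrices solve $d\check g=-z\,dB\,\check g$ and obey the same bound. Kolmogorov's criterion gives a jointly continuous version with values in $G$.

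For fixed $(t,s)$, the Picard series is a power series in $z$ whose coefficients have $L^2$ norm at most $C^k/\sqrt{k!}$, so it is entire. By continuity and Morera's theorem, $z\mapsto g_t^z$ is holomorphic into $\G$ for all $t$. The scaling relation and the independence of increments follow from uniqueness of solutions.

It remains to check (\ref{e.ito}). Let $\phi\in\OO(K)$. For large $n$, the function $\phi_n=\phi\circ\iota\circ\sigma_n$ lies in $\OO(K)$ and depends on finitely many values of the path. The finite-dimensional It\^o formula gives (\ref{e.ito}) for $\phi_n$. By (B) and (\ref{e.HS}), we have, uniformly on $K$,
\[
\phi_n\to\phi,\qquad D\phi_n(x)=D\phi(\iota\sigma_n(x))\circ\Lambda_n(x)\to D\phi(x)\quad\text{in }H^*.
\]
So (\ref{e.ito}) holds for $\phi$, and Theorem \ref{t.general} applies.

\begin{proof}[Proof of Theorem \ref{t.main}(2)]
By (\ref{e.ET}), it is enough to show that $E_T=J_T^0$. For $0<\lambda<1$, put $(R_\lambda h)(s)=h(\lambda s)$. On based paths this is a Lie algebra endomorphism of $H$ with norm at most $\sqrt\lambda$. If $\alpha\in J_T^0$, then $\alpha\circ R_\lambda$ satisfies (\ref{e.J}) and $\|\alpha\circ R_\lambda\|_{T/\lambda}\le\|\alpha\|_T$. As $\lambda\uparrow1$, the operators $R_\lambda$ tend strongly to the identity, so $\alpha\circ R_\lambda\to\alpha$ weakly in $J_T^0$. A closed subspace is weakly closed, and hence $\alpha\in E_T$.
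\end{proof}

By a polynomial cylinder function we mean a polynomial in the entries of $x(s)$ and $x(s)^{-1}$ at finitely many points $s$.

\begin{proposition}\label{p.poly}
For groups of types (I) and (II), Theorems \ref{t.main} and \ref{t.hardy} remain true if, in the definitions of the spaces, $\OO(K)$ is replaced by the polynomial cylinder functions.
\end{proposition}

\begin{proof}
The proof of surjectivity used only the approximants $f_\alpha\circ\sigma_n$, so it suffices to approximate each of these uniformly on $K$. The possible values of $(x(s_j),x(s_j)^{-1})_{j=0}^n$ form a closed complex submanifold $V$ of an affine space. The function $f_\alpha\circ\sigma_n$ is holomorphic on the part of $V$ where $\max_j\|y_j-1\|<\delta$. For some $\delta'<\delta$ and $C$, the image of $K$ lies in
\[
\big\{\max_j\|y_j-1\|\le\delta',\ \max_j\|x(s_j)^{\pm1}\|\le C\big\}\subset V.
\]
This set is compact and holomorphically convex. By the Oka--Weil theorem, $f_\alpha\circ\sigma_n$ is a uniform limit there of functions holomorphic on $V$. By Cartan's extension theorem, these are restrictions of entire functions on the affine space (see \cite{Hor} for both results). Their Taylor polynomials give the required approximation.
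\end{proof}

\subsection{Hilbert--Schmidt Groups}\label{s.3.3}

Let $\G$ be of type (III), and let $\G_0$ be the connected group of operators that it covers. The orthogonal and symplectic groups are defined by $x^{\mathsf T}Sx=S$. Here $S=1$ in the first case, and $S$ is a direct sum of standard $2\times2$ skew blocks in the second. The condition $q_{jl}q_{lk}\le Cq_{jk}$ gives $|hh'|\le\sqrt C|h||h'|$. The matrices of finite weighted norm thus form a Banach algebra, and $\HH$ is the universal cover of the corresponding connected classical group.

For (A), put $\Sigma_0=1$, $\Sigma_k(t)=\int_0^t\Sigma_{k-1}\,dB$, and $c=\sum q_{jk}$. For $k\ge1$,
\[
\E\sup_{s\le t}\|\Sigma_k(s)\|_{HS}^2\le4(ct)^k/k!.
\]
Hence $\sum_kz^k\Sigma_k(t)$ is continuous in $(z,t)$, is entire in $z$, and solves $dg=zg\,dB$. Its inverse is the solution of $d\check g=-z\,dB\,\check g$. In the orthogonal and symplectic cases, It\^o's formula shows that $gSg^{\mathsf T}$ is constant. The solution therefore lies in $\G_0$, and we lift it to $\G$.

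Scaling and independence of increments again follow from uniqueness. Since $W$ is a complemented subspace of the Hilbert--Schmidt operators, a holomorphic function on $\G$ extends locally to the ambient Hilbert space. Formula (\ref{e.ito}) is then the Hilbert space It\^o formula, whose second-order term vanishes for holomorphic functions.

For (B) we use a linear-fractional map that Neretin \cite{Ner} employed for the compact classical groups. Let $n\ge4$ be even, and write operators in block form with respect to $\C^n\oplus(\C^n)^\perp$. Define
\[
m_n(x)=x_{11}-x_{12}(1+x_{22})^{-1}x_{21},
\]
and set
\[
Y=m_n(x)^{-1}x_{12}(1+x_{22})^{-1},\qquad Z=-(1+x_{22})^{-1}x_{21}.
\]
On a compact subset of $\G_0$, the blocks $x_{12}$, $x_{21}$, and $x_{22}-1$ tend to zero uniformly in Hilbert--Schmidt norm. So these expressions are defined there for large $n$, and
\begin{equation}\label{e.small}
m_n(x)\oplus1\to x,\qquad\|Y\|_{HS}+\|Z\|_{HS}\to0
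\end{equation}
uniformly.

Direct multiplication gives $x\binom1Z=\binom{m_n(x)}{-Z}$. If $x^{\mathsf T}Sx=S$, it follows that $m_n(x)^{\mathsf T}S_{11}m_n(x)=S_{11}$. Thus $m_n(x)$ belongs to the corresponding classical group of $\C^n$. The inclusion of that group in the Hilbert--Schmidt group induces bijections on $\pi_0$ and $\pi_1$ \cite{dlH}. Consequently its inverse image $G_n$ in $\G$ is connected and simply connected, and the inclusion of Lie algebras integrates to a holomorphic homomorphism $G_n\to\HH$.

For $\tilde x\in\G$ lying over $x$, let $\sigma_n(\tilde x)$ be the image in $\HH$ of
\[
\tilde x\exp\big(\log(x^{-1}(m_n(x)\oplus1))\big)\in G_n.
\]
Its domain $U_n$ is the open set where $1+x_{22}$ is invertible and the argument of the logarithm is within $1/2$ of the identity. By (\ref{e.small}), every compact set lies in $U_n$ for large $n$.

Differentiating the definition of $m_n$ in the direction $xh$ gives
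\[
\begin{pmatrix}1&-x_{12}(1+x_{22})^{-1}\end{pmatrix}xh\binom1Z=m_n(x)\begin{pmatrix}1&Y\end{pmatrix}h\binom1Z.
\]
With $P_nh=h_{11}$, we therefore have
\[
(\Lambda_n(\tilde x)-P_n)h=Yh_{21}+h_{12}Z+Yh_{22}Z.
\]
Each term moves entries of $h$ to positions with smaller indices, where the weights are larger. For instance, if $j,k\le n$, then
\[
\frac{|(Yh_{21})_{jk}|}{\sqrt{q_{jk}}}\le\sum_{l>n}|Y_{jl}|\frac{|h_{lk}|}{\sqrt{q_{lk}}},
\]
so that $|Yh_{21}|\le\|Y\|_{HS}|h|$. Treating the other two terms in the same way gives
\[
\|\Lambda_n(\tilde x)-P_n\|_{H\to H}\le\|Y\|_{HS}+\|Z\|_{HS}+\|Y\|_{HS}\|Z\|_{HS}.
\]
Condition (B) follows from (\ref{e.small}). This completes the proofs of the results stated in Section \ref{s.1}.

\appendix
\section{Harmonic functions}

Cecil \& Hall \cite{CH} close by asking whether $L^p$ harmonic functions have a theory parallel to the holomorphic one, and they point out that the non-closability of the Laplacian is an obstacle. A short computation shows that the harmonic analog of Definition \ref{d.hol} imposes no condition at all, even in the flat case. It rests on the classical fact that infinitely many Gaussian coordinates determine their common variance.

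Let $\mu_t$ be the Gaussian measure of variance $t$ on an infinite-dimensional real abstract Wiener space $W$. Given $\ell\in W^*$, choose $x_1,x_2,\ldots\in W^*$ orthonormal and orthogonal to $\ell$. The cylinder functions
\[
u_n=e^{i\ell}\prod_{j=1}^n\cosh\big(|\ell|x_j/\sqrt n\big)
\]
are harmonic. Under $\mu_t$, the product has mean $e^{t|\ell|^2/2}$ and second moment
\[
\big((1+e^{2t|\ell|^2/n})/2\big)^n\longrightarrow e^{t|\ell|^2}.
\]
It is bounded in every $L^p$, because $\cosh^py\le\cosh py$. Hence $u_n\to e^{t|\ell|^2/2}e^{i\ell}$ in $L^p(\mu_t)$ for all $p<\infty$. The functions $e^{i\ell}$ span a dense subspace, so harmonic cylinder functions are dense in the whole of $L^p(W,\mu_t)$. In the holomorphic case such a collapse is prevented by the Cauchy estimate (\ref{e.cauchy}) together with the expansion (\ref{e.fejer}).

\end{document}
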